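\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\title{Optimal Darboux approximation for the multi-component derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $N$-soliton solutions generated by the Darboux transformation of the $n$-component derivative nonlinear Schr\"odinger equation approximate every Schwartz solution, radiation included, in $L^2(-L,L)$ and uniformly on bounded time intervals. We also find the exact cost. As $L\to\infty$ and then the error tends to zero, the least number of Darboux steps is $L|\Sigma|/\pi$ and the least mass is $4L|\Sigma\cap\R_-|$, to leading order. Here $\Sigma$ is the set of real $\zeta^2$ at which the reflection coefficient is not zero. No smallness or spectral assumption is made.
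\end{abstract}

\section{Introduction}
Darboux transformations turn the vacuum of an integrable equation into explicit multi-soliton solutions. These solutions carry no radiation, while a general solution does. It is natural to ask whether the explicit formulae can nevertheless describe a general solution, and how many iterations this takes.

We study the question for the $n$-component derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{dnls}
iq_t+q_{xx}+i(|q|^2q)_x=0,\qquad q=(q_1,\dots,q_n).
\end{equation}
The case $n=1$, a model for Alfv\'en waves, was solved by Kaup and Newell \cite{KN}. Up to a rescaling of $q$, the case $n=2$ is the system of Morris and Dodd \cite{MD}. Equation \eqref{dnls} is the compatibility condition of
\begin{equation}\label{lax}
\Phi_x=U\Phi,\qquad \Phi_t=V\Phi,
\end{equation}
where
\[
U=-i\zeta^2\sigma+\zeta Q,\qquad V=-2i\zeta^4\sigma+2\zeta^3Q-i\zeta^2\sigma Q^2+\zeta(Q^3+i\sigma Q_x),
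\]
\[
\sigma=\begin{pmatrix}1&0\\0&-I_n\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix}.
\]
We write $z=\zeta^2$ and call $\int_\R|q|^2dx$ the mass. For real $z$ and integrable $q$, the solution of $\Phi_x=U\Phi$ that behaves like $(e^{-izx},0)^T$ at $-\infty$ behaves like $(ae^{-izx},be^{izx})^T$ at $+\infty$, with $b\in\C^n$. The radiation occupies the open set
\[
\Sigma=\{z\in\R:\ b\neq0\},
\]
which does not depend on time.

For $n=1$, Darboux transformations are due to Imai and to Steudel \cite{IS}. Ling and Liu \cite{LL} constructed one for $n=2$, iterated it to a determinant formula for $N$-solitons, and wrote down the Darboux matrix for general $n$. Later work gave high order solutions \cite{GLL}, bright solitons with any number of components \cite{Mat}, and a vectorial transformation for the negative flow of the matrix hierarchy \cite{MY}. Limits $N\to\infty$ are classical for the KdV equation \cite{Mar,GKZ,HMM}. Soliton gas limits were recently constructed for the NLS equation \cite{BGO} and, closest to our subject, for the scalar DNLS equation \cite{WW}. These works start from a sequence of solitons and study its limit. They do not determine how many solitons a prescribed solution requires.

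Our purpose is to show that the formula of \cite{LL} reaches every Schwartz solution, and to find the sharp cost. To reproduce $q$ on $(-L,L)$ one needs asymptotically
\[
\frac{|\Sigma|}{\pi}\,L\ \text{ Darboux steps},\qquad\text{and mass }\ 4|\Sigma\cap\R_-|\,L,
\]
and these amounts suffice. The precise statement is Theorem \ref{main}. It is a nonlinear counterpart of the time--bandwidth theorems of Landau and Pollak \cite{Lan}. To our knowledge it is new for every $n$, including $n=1$.

Section 2 describes the Darboux transformation and states the theorem. Section 3 proves a sum rule for the mass on an interval. The lower bounds are proved in section 4, and optimal multi-solitons are constructed in section 5. We close with some comments.

\section{Darboux transformation for $n$ components}
Put $\theta=zx+2z^2t$ and $F^\sharp(\zeta)=F(\bar\zeta)^\dagger$. Columns are split as $\phi=(\phi_1,\phi_2)^T$ with $\phi_2\in\C^n$, and $e_1=(1,0)^T$. Both $U$ and $V$ have the symmetries
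\begin{equation}\label{sym}
F^\sharp=-F,\qquad F(-\zeta)=\sigma F(\zeta)\sigma .
\end{equation}
We call the second one parity. For real $z$ the system \eqref{lax} conserves
\[
[\phi]^2=|\phi_1|^2+\operatorname{sgn}(z)|\phi_2|^2 .
\]
At a fixed time, let $\Psi(x,x')$ be the transfer matrix of $\Phi_x=U\Phi$ from $x'$ to $x$, and let $\Theta(x,x')=e^{iz(x-x')}\Psi(x,x')$. For nonreal $z$,
\begin{equation}\label{energy}
\|\Psi(x,x')\|\le\exp\Big(|\im z||x-x'|+\frac{|z|}{2|\im z|}\Big|\int_{x'}^x|q|^2\Big|\Big).
\end{equation}
Indeed, if $s_1\le s_2$ are the numbers $|\phi_1|,|\phi_2|$ for a solution $\phi$, then
\[
\big|\partial_x|\phi|^2\big|\le2|\im z|(s_2^2-s_1^2)+4|\zeta||q|s_1s_2\le\Big(2|\im z|+\frac{|z||q|^2}{|\im z|}\Big)|\phi|^2 .
\]

Let $\zeta_1$ lie in the open first quadrant, let $z_1=\zeta_1^2$, and let $\Phi_1=(\varphi,\psi)^T$ be a nonzero solution of \eqref{lax} at $\zeta_1$. The function $d=\zeta_1|\varphi|^2+\bar\zeta_1|\psi|^2$ has positive real part. The Darboux matrix of \cite{LL}, normalized to be $I$ at $\zeta=0$, is
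\[
T_1=\Big(1-\frac z{\bar z_1}\Big)I+\frac{z_1-\bar z_1}{\zeta_1\bar z_1}
\begin{pmatrix}z|\varphi|^2/d&\zeta\bar\zeta_1\varphi\psi^\dagger/d\\ \zeta\bar\zeta_1\bar\varphi\psi/\bar d&z\psi\psi^\dagger/\bar d\end{pmatrix}.
\]
We include a proof of its basic property, since we need it for all $n$.

\begin{lem}
We have $T_1T_1^\sharp=(1-z/z_1)(1-z/\bar z_1)I$. The matrix $T_1$ maps \eqref{lax} to the same system with potential
\[
\hat q=q+\frac{z_1-\bar z_1}{|z_1|}\Big(\frac{\varphi\psi^\dagger}{d}\Big)_x .
\]
\end{lem}
\pf By inspection $T_1(\zeta_1)\Phi_1=0$, and $T_1(\bar\zeta_1)$ is a nonzero multiple of $(\varphi/d,\psi/\bar d)^T\Phi_1^\dagger$. So the quartic polynomial $T_1T_1^\sharp$ vanishes at $\zeta_1$, and by symmetry at $\pm\zeta_1,\pm\bar\zeta_1$. This gives the first claim.

The matrices $\hat U=(T_{1x}+T_1U)T_1^{-1}$ and $\hat V=(T_{1t}+T_1V)T_1^{-1}$ obey \eqref{sym}. Their residues at $\zeta_1$ contain the factors $(T_1(\zeta_1)\Phi_1)_x=0$ and $(T_1(\zeta_1)\Phi_1)_t=0$. Hence they are polynomials. They vanish at $0$ and have the same leading terms as $U$ and $V$. The coefficient of $\zeta$ in $\hat U$ gives $\hat q$. Write $\hat V=\sum\hat V_k\zeta^k$. The zero curvature equation at order $\zeta^5$ gives $\hat V_3$. Like $V^2$, the matrix $\hat V^2$ equals $-4\zeta^8I+O(\zeta^5)$, which gives $\hat V_2$. The zero curvature equation at order $\zeta^3$ then gives $\hat V_1$. All three have the required form. \epf

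Now we start from $q=0$ and make $N$ steps, with eigenvalues $z_1,\dots,z_N$ that need not be distinct. Let $T=T_N\cdots T_1$. Then $Te^{-i\theta\sigma}$ solves \eqref{lax}, so
\begin{equation}\label{Theta}
\Theta(x,x')=T(x)\diag(1,e^{2iz(x-x')}I_n)T(x')^{-1}.
\end{equation}
Also $T=z^N(T_\infty+O(1/\zeta))$ with $T_\infty$ block diagonal and invertible. The first column is $y=Te_1=(A(z),\zeta B(z))^T$, where
\begin{equation}\label{class}
\deg A=N>\deg B,\qquad A(0)=1,\qquad p:=y^\sharp y>0\ \text{ for } z\in\R .
\end{equation}
In fact $p=\prod_k(1-z/z_k)(1-z/\bar z_k)$, and $p=[y]^2$ on $\R$. We have $A_x=zqB$ and $B_x=2izB-q^\dagger A$. If $\kappa$ is the leading coefficient of $A$ and $B_{N-1}$ is the coefficient of $z^{N-1}$ in $B$, it follows that
\begin{equation}\label{kappa}
q^\dagger=2iB_{N-1}/\kappa,\qquad \kappa_x=-\tfrac i2|q|^2\kappa .
\end{equation}
Thus $y$ obeys an autonomous differential equation in $x$, and $y(0,t)$ determines $q(\cdot,t)$.

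We call $q$ an \emph{$N$-soliton} if $y$ has no zero in $\zeta$. This condition does not depend on $(x,t)$. For distinct eigenvalues it only excludes vacuum seeds with $\varphi=0$ or $\psi=0$. Let $\mathcal P_N$ be the set of polynomial columns $(A,\zeta B)^T$ that satisfy \eqref{class} and have no zero. The first part of the next lemma follows the factorization method of Uhlenbeck \cite{Uh}.

\begin{lem}\label{sol}
Every element of $\mathcal P_N$ is the value $y(0,0)$ for some $N$-soliton. The mass of an $N$-soliton is $4\sum_k\arg z_k$.
\end{lem}
\pf Given $y\in\mathcal P_N$, pick a zero $z_N\in\C_+$ of $p$. Since $d$ depends only on $|\varphi|$ and $|\psi|$, we can choose a vector $\Phi_N$ for which the range of $T_N(\bar\zeta_N)$ is spanned by $y(\bar\zeta_N)$. Then $T_N^\sharp y$ vanishes at $\bar\zeta_N$, because $T_N^\sharp T_N$ does. It vanishes at $\zeta_N$, because $p(z_N)=0$. By parity, $T_N^{-1}y\in\mathcal P_{N-1}$. By induction $y=T_N\cdots T_1e_1$, and we use $\Phi_1,\dots,\Phi_N$ as the values at $(0,0)$ of the successive seeds.

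For a function $f$ without zeros on the negative axis, let $\Delta(f)$ be the increment of $\arg f$ as $z$ runs from $0$ to $-\infty$. On that axis $|A|^2\ge p>0$. We have $|\Delta(A)|\le N\pi$, and $\partial_x\Delta(A)=-|q|^2/2$ by \eqref{kappa}. So the mass is finite.

The coefficients of $y$ are bounded, since $|y|^2=p$ for $z>0$. Any limit of translates of $y$ to $x=\pm\infty$ is a polynomial solution of the equations with $q=0$. Hence it equals $A^\pm e_1$, with $A^{\pm\sharp}A^\pm=p$. By \eqref{energy}, $|y(0)|\le C_z|y(x)|$ whenever $x\im z<0$. Thus $A^-$ has no zero in $\C_+$ and $A^+$ has none in $\C_-$. Therefore $A^+=\prod(1-z/z_k)=A^{-\sharp}$, and the mass is $2\Delta(A^-)-2\Delta(A^+)=4\sum\arg z_k$. \epf

\begin{rem}\label{distinct}
The discriminant of $p$ is a nonzero real polynomial in the coefficients of $y$, so distinct eigenvalues are dense in $\mathcal P_N$. The construction above is continuous under small changes of $y$. Hence every $N$-soliton is a locally uniform limit, with convergence of the mass, of $N$-solitons with distinct eigenvalues. For $n=2$ the latter are the determinant solutions of \cite{LL}.
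\end{rem}

Fix $t_0\ge0$ and a solution $q$ of \eqref{dnls} for $|t|\le t_0$, continuous in $t$ with values in the Schwartz class. For $t_0=0$ this means any Schwartz function. Consider all multi-solitons $\tilde q$ with
\[
\sup_{|t|\le t_0}\|\tilde q(\cdot,t)-q(\cdot,t)\|_{L^2(-L,L)}<\varepsilon .
\]
Let $\mathcal N(\varepsilon,L)$ be their least number of solitons, and let $\mathcal M(\varepsilon,L)$ be the infimum of their masses.

\begin{thm}\label{main}
For every $\varepsilon>0$ we have $\mathcal N(\varepsilon,L)=O(L)$ as $L\to\infty$. Moreover, as identities in $[0,\infty]$,
\[
\lim_{\varepsilon\to0}\limsup_{L\to\infty}\frac{\mathcal N(\varepsilon,L)}{L}=\frac{|\Sigma|}\pi,\qquad
\lim_{\varepsilon\to0}\limsup_{L\to\infty}\frac{\mathcal M(\varepsilon,L)}{L}=4|\Sigma\cap\R_-|,
\]
and the same holds with $\liminf$ in place of $\limsup$. A single family of multi-solitons with distinct eigenvalues attains both limits.
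\end{thm}

\section{Sum rule}
In this section $\im z\ge0$ and $\zeta$ lies in the closed first quadrant. Let $\alpha$ be a column that is analytic in $\C_+$ and continuous on $\overline{\C}_+\cup\{\infty\}$. We call it \emph{admissible} if $\alpha_2(0)=\alpha_2(\infty)=0$, if $[\alpha]^2>0$ on $\R\cup\{\infty\}$, and if the integral in
\[
S(\alpha)=-2\Delta(\alpha_1)-\frac2\pi\int_0^\infty\log\frac{[\alpha](-s)}{[\alpha](s)}\,\frac{ds}s
\]
converges absolutely. This functional is modelled on the scalar trace formula (see \cite{BP}). We use it in the manner of the step-by-step sum rules of Killip and Simon \cite{KS}. Its advantage is that $\alpha$ need not come from any potential.

\begin{lem}\label{pos}
If $\alpha$ is admissible, then
\[
S(\alpha)\ge\frac2\pi\int_0^\infty\log\frac{|\alpha_1(-s)|}{[\alpha](-s)}\,\frac{ds}s\ge0,\qquad
|\alpha(z)|\le\sqrt2\,\sup_\R[\alpha]\;e^{S(\alpha)|z|/\im z}.
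\]
\end{lem}
\pf We have $|\alpha_1|\ge[\alpha]$ on $\R_-$ and $|\alpha_1|\le[\alpha]$ on $\R_+$. Since $\alpha_1$ has no zero on the arc $[-\infty,0]$, its inner factor is analytic across that arc \cite[Ch.~II]{Ga}. The argument of an inner function increases with $z$. Hence $\Delta(\alpha_1)\le\Delta(\mathcal O)$, where $\mathcal O$ is the outer factor. For $0<\tau<1$,
\[
\arg \mathcal O(i\tau)-\arg \mathcal O(i/\tau)=\frac1\pi\int_0^\infty\Big(\frac s{s^2+\tau^2}-\frac s{s^2+\tau^{-2}}\Big)\log\Big|\frac{\alpha_1(-s)}{\alpha_1(s)}\Big|\,ds .
\]
As $\tau\downarrow0$, the left side tends to $-\Delta(\mathcal O)$ and the kernel increases to $1/s$. This gives the first claim.

For the second, bound $\log|\alpha|$ by its Poisson integral. We have $|\alpha|=[\alpha]$ on $\R_+$ and $|\alpha|\le\sqrt2|\alpha_1|$ on $\R_-$. Now use $s\im z/|z+s|^2\le2|z|/\im z$ and the first claim. \epf

Suppose that $\alpha(x)$ is a continuous family of admissible columns, that $[\alpha(x)]$ and $\alpha_1(x;0)$ do not depend on $x$, and that $\partial_x\arg\alpha_1(x;\infty)=-|q|^2/2$. The definition of $S$ then gives
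\begin{equation}\label{step}
S(\alpha(x))-S(\alpha(x'))=\int_{x'}^x|q|^2 .
\end{equation}

\begin{prop}\label{rule}
Let $q$ be a multi-soliton at a fixed time. Let $\alpha$ be admissible, and suppose that for some scalar function $s$,
\begin{equation}\label{match}
\alpha=s(z)\,y(0)+e^{2izL}O(1/\zeta)\qquad(z\to\infty,\ \im z\ge0).
\end{equation}
Then for $-L\le x\le0$ the column $\alpha(x)=\Theta(x,0)\alpha$ is admissible and $S(\alpha(x))\le S(\alpha)$. Moreover $\int_{-L}^0|q|^2\le S(\alpha)$.
\end{prop}
\pf By \eqref{Theta}, $e^{2izL}\Theta(x,0)$ is bounded. So $\alpha(x)=s\,y(x)+O(1/\zeta)$, and this tends to $\alpha_1(\infty)\kappa(x)\kappa(0)^{-1}e_1$ uniformly in $x$. Also $[\alpha(x)]=[\alpha]$, and $\Theta=I$ at $z=0$. By \eqref{kappa} we may apply \eqref{step}. Finally $S(\alpha(-L))\ge0$ by Lemma \ref{pos}. \epf

We also need to know that an interval of small mass is almost transparent, however long it is.

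\begin{lem}\label{free}
Consider a sequence of multi-solitons and intervals $[x',x]$, of lengths $l$, such that $\epsilon=\int_{x'}^x|q|^2\to0$. Then $\Theta(x,x')-\diag(1,e^{2izl}I_n)\to0$ locally in measure on $\R$.
\end{lem}
\pf By \eqref{Theta}, both $\Theta$ and $\hat\Theta=e^{2izl}\Theta^{-1}$ are bounded in $\C_+$. We have $[\Theta e_1]=1$, and $S(\Theta e_1)=\epsilon$ by \eqref{step}. Lemma \ref{pos} gives $\int_0^\infty\log|\Theta_{11}(-s)|\,ds/s\to0$.

For $z>0$ the matrix $\Theta$ is unitary. For $z<0$ it lies in $U(1,n)$, so $\|\Theta\|=\|\hat\Theta\|=e^\gamma$ with $\cosh\gamma=|\Theta_{11}|$. Hence $\int\log\|\Theta\|\,dz/(1+z^2)\to0$. Let $\mathcal O$ be the outer function with modulus $\|\Theta\|$ and $\mathcal O(i)>0$. Then $\mathcal O(i)\to1$, and the scalar functions
\[
1/\mathcal O,\qquad\Theta_{11}/\mathcal O,\qquad\hat\Theta_{kk}/\mathcal O\quad(2\le k\le n+1)
\]
are bounded by $1$ in $\C_+$.

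They all tend to $1$ at $z=i$. Indeed, $\phi=\Theta(\cdot,x')e_1$ is bounded by \eqref{energy}, and it solves $\phi_{1x}=\zeta q\phi_2$, $\phi_{2x}=-2\phi_2-\zeta q^\dagger\phi_1$. Thus $\|\phi_2\|_{L^2}=O(\epsilon^{1/2})$ and $\phi_1=1+O(\epsilon)$. For $\hat\Theta$ we argue in the same way backwards from $x$.

A function $F$ bounded by $1$ satisfies $\frac1\pi\int|F-1|^2dz/(1+z^2)\le2-2\operatorname{Re}F(i)$. So these functions tend to $1$ locally in measure. On $\R$ we have $\hat\Theta_{kk}=e^{2izl}\overline{\Theta_{kk}}$, which settles the diagonal entries. The other entries tend to zero because $\|\Theta\|=|\mathcal O|\to1$. \epf

\section{Iterations: how many are necessary}
The components of $y$ stay in a space of dimension about $N$ as $x$ varies. We show that radiation forces this space to contain, approximately, a weighted copy of a large Paley--Wiener space. The argument combines the idea of Kronecker's theorem on Hankel operators of finite rank with Landau's trace method \cite{Lan}.

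If $P$ is a polynomial, positive on $\R$, with zeros $w_k\in\C_+$ and $\bar w_k$, then
\begin{equation}\label{args}
\sum_k\Big(\arg w_k-\frac\pi2\Big)=\frac1{2\pi}\int_0^\infty\log\frac{P(s)}{P(-s)}\,\frac{ds}s .
\end{equation}
To check this, take one pair of zeros and differentiate in $\arg w_1$.

\begin{thm}\label{lower}
Let $q\in L^1\cap L^2$ and $L_j\to\infty$. Let $q^{(j)}$ be $N_j$-solitons, at a fixed time, with $\|q^{(j)}-q\|_{L^2(-L_j,L_j)}\to0$. Then
\[
\liminf\frac{N_j}{L_j}\ge\frac{|\Sigma|}\pi,\qquad\liminf\frac1{L_j}\int_\R|q^{(j)}|^2\ge4|\Sigma\cap\R_-| .
\]
\end{thm}
\pf We omit the index $j$ where possible. Choose $R\to\infty$ so slowly that $R/L\to0$ and $\|q^{(j)}-q\|_{L^1(-R,R)}\to0$. Put $l=L-R$. Lemma \ref{free} applies to $[R,L]$ and to $[-L,-R]$.

\emph{Step 1: a space of dimension $N+2$.} Let $x$ range over $\pm R,\pm L$, and write
\[
\tilde p=p+\sum_xA(x)^\sharp A(x)=D^\sharp D,
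\]
where $D$ has degree $N$ and $D^\sharp$ has zeros $\tilde z_k\in\C_+$. On $\R$ we have $|y(x)|\le\sqrt2|D|$. Also $\tilde p/p\le5$ on $\R_+$ and $\tilde p/p\ge5$ on $\R_-$. So \eqref{args} gives $\sum\arg\tilde z_k\le\sum\arg z_k$.

Put $D_1=(z+i)^2D$ and $\mathcal B=D_1^\sharp/D_1$. Let $H^2\subset L^2(\R)$ be the Hardy space of $\C_+$, and let $P$ be the projection onto $H^2\ominus\mathcal BH^2$. On the diagonal, the kernel of $P$ is the sum of the Poisson kernels of the $N+2$ zeros of $\mathcal B$. By Lemma \ref{sol},
\[
\tr P=N+2,\qquad\tr(1_{\R_-}P)=1+\frac1\pi\sum\arg\tilde z_k\le1+\frac1{4\pi}\int_\R|q^{(j)}|^2 .
\]
Let $J$ be $\R$ or $(-\infty,0)$, and let $E\subset\Sigma\cap J$ be compact. Note that $0\notin\Sigma$. It suffices to prove
\begin{equation}\label{goal}
\liminf\ \tr(1_JP)/l\ge|E|/\pi .
\end{equation}

\emph{Step 2: the effect of radiation.} Define the $\C^{2n}$-valued functions
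\[
\Gamma=\frac z{D_1}\begin{pmatrix}B(R)\\B(-L)\end{pmatrix},\qquad
\Gamma'=\frac z{D_1}\begin{pmatrix}B(L)\\B(-R)\end{pmatrix}.
\]
On $\R$ both are bounded by $2|z|^{1/2}/(1+z^2)$. Lemma \ref{free} and dominated convergence give
\begin{equation}\label{gg}
\|\Gamma-e^{-2izl}\Gamma'\|_{L^2(\R)}\to0 .
\end{equation}
By Gronwall's inequality, $\Theta(R,-R)$ is uniformly bounded on $E$, and the norm of its lower left block tends to $|b|$ uniformly there. Since $y(R)=\Theta(R,-R)y(-R)$, we get
\[
|y(-R)|\le C\big(|y_2(R)|+|y_2(-R)|\big)\quad\text{on }E .
\]
Outside a subset of $E$ of measure $o(1)$, Lemma \ref{free} also gives $|D|\le C|y(-R)|$ and $|y_2(-R)|=|y_2(-L)|+o(|D|)$. There we have $|\Gamma|\ge c_0$, with $c_0>0$ independent of $j$.

Fix $0<\tau<1$. At each point, a uniformly random unit vector $\nu\in\C^{2n}$ satisfies $|\nu^\dagger\Gamma|<\tau|\Gamma|$ with probability at most $2n\tau^2$. So we can choose $\nu$ such that $g=\nu^\dagger\Gamma$ obeys $|g|\ge\tau c_0$ on a set $E'\subset E$ with
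\[
|E'|\ge(1-2n\tau^2)|E|-o(1).
\]
Put $g'=\nu^\dagger\Gamma'$.

\emph{Step 3: counting dimensions.} Let $\Pi$ be the projection onto $H^2\ominus e^{2izl}H^2$. For any function $F$, the Hilbert--Schmidt norm satisfies $\|F\Pi\|_{HS}^2=\frac l\pi\|F\|_{L^2}^2$. Let $f$ be in the range of $\Pi$. Then $gf\in H^2$. Also $e^{-2izl}g'f\perp\mathcal BH^2$, because $g'/\mathcal B$ is bounded and analytic in $\C_-$. Hence $(I-P)gf$ is the projection of $(g-e^{-2izl}g')f$ onto $\mathcal BH^2$. By \eqref{gg},
\[
\|(I-P)g\Pi\|_{HS}^2=o(l).
\]

Write $P=P'+P''$, where $P''$ is the spectral projection of $P(1-1_J)P$ for eigenvalues greater than $\tau$. Then $(1-\tau)\operatorname{rank}P'\le\tr(1_JP)$. Take $\chi\in C_c^\infty(J)$ equal to $1$ on $E$. If $P_+$ is the projection onto $H^2$, then $P=P_+-\mathcal BP_+\bar{\mathcal B}$, so $\|[\chi,P]\|_{HS}\le2\|[\chi,P_+]\|_{HS}=O(1)$. Since $\chi P(1-1_J)=[\chi,P](1-1_J)$, we get $\|\chi P''\|_{HS}=O(1/\tau)$.

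Let $X=1_{E'}g^{-1}P'g\Pi$. Then
\[
1_{E'}\Pi-X=1_{E'}g^{-1}\big(\chi P''+I-P\big)g\Pi
\]
has squared Hilbert--Schmidt norm $o(l)$. The singular values of $1_{E'}\Pi$ are at most $1$, so this squared norm is at least $\frac l\pi|E'|-\operatorname{rank}X$. Therefore
\[
\tr(1_JP)\ge(1-\tau)(1-2n\tau^2)\frac l\pi|E|-o(l).
\]
Letting $\tau\to0$ proves \eqref{goal}. \epf

\section{Iterations: an optimal choice}
Now $q$ is the Schwartz solution of Theorem \ref{main}, and all estimates are uniform for $|t|\le t_0$. Rational Weyl functions are known to give explicit potentials \cite{GKS}. We shall make the Weyl function of $q$ rational by the trapezoidal rule.

We first recall the direct scattering theory. For $\Phi=(f,\zeta c)^Te^{-izx}$, the first equation in \eqref{lax} reads $f_x=zqc$, $c_x=2izc-q^\dagger f$. For large $z$, the Kaup--Newell substitution $k=2izc-q^\dagger f$ turns it into
\[
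f_x=\tfrac1{2i}(|q|^2f+qk),\qquad k_x=2izk-q_x^\dagger f-\tfrac1{2i}q^\dagger(|q|^2f+qk).
\]
This is a Zakharov--Shabat system with Schwartz coefficients. The standard Volterra theory \cite{KN,BC} gives the following facts, without any assumption on the zeros of $a$.

\begin{itemize}
\item For $\pm\im z\ge0$, the system \eqref{lax} has solutions $u_\pm e^{-i\theta}$ and $W_\pm e^{i\theta}$. Here $u_\pm=(f_\pm,\zeta c_\pm)^T\to e_1$ as $x\to\mp\infty$, uniformly in $z$, and $W_\pm\to(0,I_n)^T$ as $x\to\pm\infty$. They are analytic inside and smooth up to the boundary, with polynomially bounded derivatives there. Also $u_\mp^\sharp W_\pm=0$.
\item As $z\to\infty$, uniformly in $x$, we have $c_\pm=O(1/z)$ and $f_\pm=\exp(-\frac i2\int_{\mp\infty}^x|q|^2)+O(1/z)$. For large $z$, the matrix $W_\pm$ and the inverse of its lower block are bounded.
\item For fixed $(x,t)$, the difference $(f_+,c_+)-a(f_-,c_-)$ is a Schwartz function of $z\in\R$. For $z\ne0$ the two pairs are proportional exactly when $b=0$.
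\end{itemize}

Write $u(t)=u_+(0,t)$. Then $[u]=1$, and \eqref{step} gives $S(u(t))=\int_{-\infty}^0|q(x,t)|^2dx$.

Consider columns that are analytic in $\C_+$ and continuous up to the boundary. We call two of them \emph{$\epsilon$-close} if their difference $v$ satisfies
\[
|v-\gamma_0e_1|\le\epsilon|\zeta|\quad(|\zeta|\le1),\qquad|v-\gamma_\infty e_1|\le\epsilon/|\zeta|\quad(|\zeta|\ge1)
\]
with constants $|\gamma_0|,|\gamma_\infty|\le\epsilon$. If $\alpha$ is $\epsilon$-close to $u(t)$, then $[\alpha]^2=1+O(\epsilon)$, and its values at $\pm s$ differ by $O(\epsilon\min(s,1/s)^{1/2})$. Since $|f_+|\ge1$ on $\R_-$, for small $\epsilon$ the column $\alpha$ is admissible and $S(\alpha)=S(u(t))+O(\epsilon)$.

\begin{lem}\label{crit}
Let $L_j\to\infty$ and $|t_j|\le t_0$. Suppose that $\alpha_j$ is $o(1)$-close to $u(t_j)$ and satisfies \eqref{match}, with $L=L_j$, for a multi-soliton $q^{(j)}$ at time $t_j$. Then $\|q^{(j)}(\cdot,t_j)-q(\cdot,t_j)\|_{L^2(-L_j,0)}\to0$.
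\end{lem}
\pf We may assume $t_j\to t$. By Proposition \ref{rule},
\[
\limsup\int_{-L_j}^0|q^{(j)}(x,t_j)|^2dx\le\int_{-\infty}^0|q(x,t)|^2dx .
\]
So it suffices to show that any weak limit $\tilde q$ of $q^{(j)}(\cdot,t_j)1_{(-L_j,0)}$ equals $q(\cdot,t)$ on $\R_-$. We use an argument of Borg--Marchenko type, as in \cite{Be}.

Fix $x<0$. By the Arzel\`a--Ascoli theorem, the transfer matrices converge to the transfer matrix $\tilde\Psi$ of $\tilde q$. Proposition \ref{rule} and Lemma \ref{pos} give
\[
|e^{izx}\tilde\Psi(x,0)u(t)|\le Ce^{C|z|/\im z}.
\]
Let $F_0$ be the identity matrix with its first column replaced by $u(t)$. By this bound and \eqref{energy}, the matrix $\tilde\Psi(x,0)F_0e^{izx\sigma}$ is bounded on each ray in $\C_+$. Its determinant $f_+$ has a unimodular limit at infinity. The same holds with $\Psi$ in place of $\tilde\Psi$.

Hence $X=\tilde\Psi(x,0)\Psi(x,0)^{-1}$ and $X^{-1}$ are bounded on each ray in the open first quadrant of the $\zeta$-plane. By \eqref{sym} they are bounded on every ray off the axes. The function $X$ is entire of order at most two. The Phragm\'en--Lindel\"of theorem gives $X=X(0)=I$. The coefficient of $\zeta$ then gives $\int_x^0\tilde q=\int_x^0q$. \epf

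We now construct the multi-solitons. At $(x,t)=(0,0)$, choose a row vector $\lambda$ such that the functions $\ell_\pm=f_\pm+\lambda c_\pm$ have no real zeros. Almost every $\lambda$ will do, since each real $z$ excludes at most a complex hyperplane, which depends smoothly on $z$. Define
\[
\mu=c_\pm/\ell_\pm\quad(\pm\im z>0),\qquad Y[\mu]=(1-\lambda\mu,\ \zeta\mu)^T=u_\pm/\ell_\pm .
\]
The function $\mu$ has finitely many poles and is $O(1/z)$ at infinity. Its jump $h=\mu_+-\mu_-$ on $\R$ is a Schwartz function, and $\{h\ne0\}$ equals $\Sigma$ up to the point $0$. Thus
\[
\mu=\rho+\mathcal Ch,\qquad\mathcal Ch(z)=\frac1{2\pi i}\int_\R\frac{h(\xi)\,d\xi}{\xi-z}=\int_0^{\pm\infty}\check h(x)e^{2izx}dx ,
\]
where $\check h(x)=\frac1\pi\int h(\xi)e^{-2i\xi x}d\xi$. The function $\rho$ is rational, has no real poles, and vanishes at infinity.

On a closed half-plane put
\[
\|\omega\|_*=\sup(1+|z|)|\omega(z)|+\sup|z|^{-1/2}|\omega(z)-\omega(0)| .
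\]
The Cauchy--Schwarz inequality and integration by parts give
\begin{equation}\label{est}
\begin{split}
\|\mathcal Ck\|_*&\le C\big(\|k\|_{W^{1,2}}+\|\xi k\|_{W^{1,2}}\big),\\
\Big\|\int_0^{\pm\infty}k(x)e^{2izx}dx\Big\|_*&\le C\Big(\int(1+|x|)|k|\,dx+\operatorname{Var}k\Big).
\end{split}
\end{equation}

Let $0<\delta<1$ and $h_\delta=\vartheta(|h|/\delta)h$, where $\vartheta$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Then $h_\delta$ is smooth, with compact support in $\{h\ne0\}$. By dominated convergence, $h_\delta\to h$ in $W^{1,2}$ with any polynomial weight as $\delta\to0$. So $\mu^\delta=\rho+\mathcal Ch_\delta$ satisfies $\|\mu^\delta-\mu\|_*\to0$.

With a large constant $K=K(\delta)$, put
\[
\Lambda=(1+\delta)L,\qquad\xi_j=\pi j/\Lambda,\qquad\eta=K/\Lambda,\qquad w_j=\xi_j-i\eta,
\]
\begin{equation}\label{trap}
\mu_L(z)=\rho(z)+\frac1{2i\Lambda}\sum_{j\in\mathbb Z}\frac{h_\delta(\xi_j)}{w_j-z}.
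\end{equation}
Poisson summation gives
\[
H(x):=\frac1\Lambda\sum_jh_\delta(\xi_j)e^{-2iw_jx}=e^{-2\eta x}\sum_{k\in\mathbb Z}\check h_\delta(x-k\Lambda).
\]
Integrating the exponentials, we find for $\pm\im z\ge0$ that
\begin{equation}\label{split}
\mu_L=\mu^\delta+\omega_\pm+e^{\pm2izL}r_\pm,
\end{equation}
where
\[
\omega_\pm=\int_0^{\pm\infty}\big(H1_{|x|<L}-\check h_\delta\big)e^{2izx}dx,\qquad
r_\pm=\frac1{2i\Lambda}\sum_j\frac{h_\delta(\xi_j)e^{\mp2iw_jL}}{w_j-z}.
\]
Fix $\delta$ and $K$, take $R$ with $\operatorname{supp}h_\delta\subset(-R,R)$, and let $L\to\infty$. Then
\begin{equation}\label{small}
\|\omega_\pm\|_*\to0,\qquad\sup_{|z|\ge R}\big(|z||\mu_L-\mu^\delta|+|r_\pm|\big)\to0 .
\end{equation}
Indeed, on $|x|<L$ we have $|e^{-2\eta x}-1|\le2e^{2K}\eta|x|$, and the terms of $H$ with $k\ne0$ are centred at distance at least $\delta L$ from this interval. So the first limit follows from \eqref{est}. The claim for $\mu_L$ is the convergence of Riemann sums. The claim for $r_\pm$ follows by summation by parts, since $e^{2i\xi_jL}=e^{2\pi ij/(1+\delta)}$.

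\begin{lem}\label{count}
Let $\delta$ be small and $K$ large. For all large $L$ there is an $N$-soliton $q_{\delta,L}$ whose $y(0,0)$ is a scalar multiple of $Y[\mu_L]$. As $L\to\infty$, we have $N=O(L)$ and
\[
N\le\frac\Lambda\pi|\Sigma|+O(1),\qquad\int_\R|q_{\delta,L}|^2\le4\Lambda|\Sigma\cap\R_-|+O(\log L).
\]
\end{lem}
\pf For real $z$ we have $e^{2izL}r_+=\int_L^\infty He^{2izx}dx$. Since $e^{2\eta x}H$ has period $\Lambda$, we have $\int_L^\infty(|H|+|H_x|)dx\le C_\delta e^{-K}$. By \eqref{split}, $\sup_\R(1+|z|)|\mu_L-\mu_+|$ is as small as we wish if we choose first $\delta$, then $K$, then $L$. Hence $[Y[\mu_L]]^2$ is uniformly close to $|\ell_+|^{-2}$ on $\R$. In particular it is positive.

Let $D$ be the least common denominator of $\mu_L$, and let $N=\deg D$. A constant multiple of $DY[\mu_L]$ lies in $\mathcal P_N$, and Lemma \ref{sol} gives $q_{\delta,L}$. The support of $h_\delta$ is covered by finitely many bounded intervals inside $\{h\ne0\}$. Counting the nodes $\xi_j$ in them gives the bounds on $N$.

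On $\R$, the polynomial $p$ is a constant multiple of $|D|^2[Y[\mu_L]]^2$. By \eqref{args},
\[
\sum_k\arg z_k=\sum_{D(w)=0}|\arg w|+\frac1\pi\int_0^\infty\log\frac{[Y[\mu_L]](s)}{[Y[\mu_L]](-s)}\,\frac{ds}s .
\]
The logarithm is $O(\min(Ls,1,1/s))$, because $\int_0^\infty x|H|dx=O(L)$. So the integral is $O(\log L)$. A node with $j>0$ contributes at most $K/(\pi j)$ to the sum. The other nodes contribute at most $\pi$ each, and there are at most $\frac\Lambda\pi|\Sigma\cap\R_-|+O(1)$ of them. The mass formula of Lemma \ref{sol} finishes the proof. \epf

It remains to find the columns required in Lemma \ref{crit}. At $t=0$, the column $\ell_+Y[\mu^\delta+\omega_+]$ will do, by \eqref{split}. For other times we use factorization on a circle, in the spirit of \cite{SW}. We need the following standard fact, which is proved by a Neumann series in the Wiener algebra.

\smallskip\noindent(F) If $G(\zeta)$ is analytic and uniformly close to $I$ in a fixed annulus around a circle centred at $0$, then $X=ZG$ on the circle has a unique solution with $X$ analytic inside, $X(0)=I$, and $Z$ analytic outside and at $\infty$. Both $X$ and $Z$ tend to $I$ uniformly as $G$ does.

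\begin{lem}\label{time}
There are numbers $\epsilon_\delta$, tending to $0$ with $\delta$, with the following property. For $L\ge L_0(\delta)$ and $|t|\le t_0$, some column that is $\epsilon_\delta$-close to $u(t)$ satisfies \eqref{match} for $q_{\delta,L}$ at time $t$.
\end{lem}
\pf We work at $x=0$, so $\theta=2z^2t$. Let $\Omega$ solve $\Omega_t=V\Omega$ with $\Omega|_{t=0}=I$. It is entire in $\zeta$ and equals $I$ at $\zeta=0$. For $|z|\ge r$, with $r$ large, put
\[
m=\frac{\zeta\mu}{1-\lambda\mu},\qquad F=\begin{pmatrix}1&-m^\sharp\\m&I_n\end{pmatrix},\qquad M=\Omega Fe^{i\theta\sigma}.
\]
The first column of $M$ is $u_\pm(0,t)/f_\pm(0,0)$. The other columns are $W_\pm(0,t)$ times the inverse of the lower block of $W_\pm(0,0)$. So $M$ is bounded, and so is $M^{-1}$, because $M^\sharp M=F^\sharp F$. Define $F^\delta$ and $F_L$ in the same way from $\mu^\delta$ and $\mu_L$.

\emph{Step 1: $\delta\to0$.} On the axes of the $\zeta$-plane, let $\pm$ denote boundary values from $\pm\im z>0$. For $|z|\ge r$ set
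\[
J=M_-e^{-i\theta\sigma}\big((F^\delta_-)^{-1}F^\delta_+-F_-^{-1}F_+\big)e^{i\theta\sigma}M_+^{-1}.
\]
The jumps of $F^\delta$ and $F$ contain the factors $h_\delta$ and $h$. Hence $J\to0$ in $W^{1,2}$ with any polynomial weight. Let $\chi_0(|z|)$ be smooth, equal to $0$ for $|z|\le r$ and to $1$ for $|z|\ge2r$. A Neumann series in $W^{1,2}$ solves the Riemann--Hilbert problem
\[
Z_{0+}=Z_{0-}(I+\chi_0J),\qquad Z_0(\infty)=I .
\]
By the first estimate in \eqref{est}, applied on each axis, $Z_0=I+o(1)/(1+|\zeta|)$ uniformly.

By the choice of $J$, the matrix $G=Z_0\Omega F(F^\delta)^{-1}\Omega^{-1}$ has no jump for $|z|>2r$. It tends to $I$ locally uniformly there. Apply (F) on $|z|=3r$. The relation $X=ZG$ continues $X$ to an invertible entire function. Put
\[
\Omega^\delta=X\Omega,\qquad M^\delta=\Omega^\delta F^\delta e^{i\theta\sigma}=ZZ_0M,\qquad\alpha^\delta=e^{i\theta}\Omega^\delta\ell_+Y[\mu^\delta].
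\]
For large $|z|$ the matrix $F^\delta$ has no jump, and $M^\delta$ and its inverse are bounded. So both are analytic at $\infty$. By uniqueness the factors inherit parity, so $Z(\infty)$ is block diagonal.

The column $\alpha^\delta$ is analytic in $\C_+$, since $\ell_+$ cancels the poles of $\mu^\delta$. It is $o(1)$-close to $u(t)$. For $|z|\le3r$ this follows from $X=I+o(1)\zeta$ and $\|\mu^\delta-\mu\|_*\to0$. For $|z|\ge3r$ it follows from
\[
\alpha^\delta=\frac{1-\lambda\mu^\delta}{1-\lambda\mu}\,ZZ_0\,u(t).
\]

\emph{Step 2: $\delta$ fixed, $L\to\infty$.} Take $R>3r$ in \eqref{small}. Let $\Omega_L$ and $T$ belong to $q_{\delta,L}$. The matrix $T(0,0)^{-1}F_L$ is block diagonal, because the first column of $F_L$ is a multiple of $y(0,0)$ and the other columns are annihilated by $y(0,0)^\sharp$. Hence
\[
M_L:=\Omega_LF_Le^{i\theta\sigma}=T(0,t)T(0,0)^{-1}F_L
\]
is analytic for $|z|\ge R$ and at $\infty$. The matrices $\Omega_L(\Omega^\delta)^{-1}$ and $M_L(M^\delta)^{-1}$ solve the problem (F) on $|z|=2R$ for
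\[
G=\Omega^\delta F^\delta F_L^{-1}(\Omega^\delta)^{-1},
\]
which tends to $I$ by \eqref{small}. Therefore $\Omega_L\to\Omega^\delta$ locally uniformly, and $M_L\to M^\delta$ uniformly for $|z|\ge2R$.

In the upper half-plane define
\begin{align*}
\alpha^{\rm in}&=e^{i\theta}\Omega_L\ell_+Y[\mu^\delta+\omega_+]&&(|z|\le3R),\\
\alpha^{\rm out}&=e^{i\theta}\Omega_L\ell_+Y[\mu_L]=\ell_+(1-\lambda\mu_L)M_Le_1&&(|z|\ge2R).
\end{align*}
Each is $o(1)$-close to $\alpha^\delta$ on its domain, and $\alpha^{\rm out}$ is a scalar multiple of $y(0,t)$. By \eqref{split} and \eqref{small}, on the overlap we have $\alpha^{\rm in}-\alpha^{\rm out}=e^{2izL}v$ with $v\to0$ uniformly.

Let $\chi$ be smooth, equal to $1$ for $|z|\le2R$ and to $0$ for $|z|\ge3R$. Set
\[
k(z)=\frac1\pi\iint_{\C_+}\frac{z(w+i)}{(z+i)w}\,\frac{(v\,\bar\partial\chi)(w)}{z-w}\,d^2w .
\]
Then $k$ is continuous, $\bar\partial k=v\,\bar\partial\chi$ in $\C_+$, and $|k|\le o(1)|z|/(1+|z|)^2$. So
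\[
\alpha=\chi\alpha^{\rm in}+(1-\chi)\alpha^{\rm out}-e^{2izL}k
\]
is analytic, is $o(1)$-close to $\alpha^\delta$, and satisfies \eqref{match}. \epf

\noindent\textbf{Proof of Theorem \ref{main}:} The lower bounds follow from Theorem \ref{lower} at $t=0$, by a diagonal choice of $\varepsilon_j\to0$ and $L_j\to\infty$.

For the upper bounds, fix $\varepsilon>0$. Lemmas \ref{crit} and \ref{time} show that, for all small $\delta$ and all $L$ large enough in terms of $\delta$,
\[
\sup_{|t|\le t_0}\|q_{\delta,L}(\cdot,t)-q(\cdot,t)\|_{L^2(-L,0)}<\varepsilon/2 .
\]
The symmetry
\[
q\mapsto-\bar q(-x,-t),\qquad\Phi\mapsto\overline{\Phi(-x,-t;\bar\zeta)}
\]
preserves \eqref{lax} and $\mathcal P_N$. It exchanges the two half-lines and the two half-planes. Since \eqref{split} and \eqref{small} hold for both signs, the same estimate follows on $(0,L)$.

Lemma \ref{count} now gives $\mathcal N(\varepsilon,L)=O(L)$. Letting $\delta\to0$ in that lemma gives
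\[
\limsup_{L\to\infty}\frac{\mathcal N(\varepsilon,L)}L\le\frac{|\Sigma|}\pi,\qquad
\limsup_{L\to\infty}\frac{\mathcal M(\varepsilon,L)}L\le4|\Sigma\cap\R_-| .
\]
By Remark \ref{distinct}, the eigenvalues may be taken distinct. \epf

\section{Conclusion}
The iterated Darboux transformation of the vacuum approximates every Schwartz solution of the $n$-component DNLS equation, and formula \eqref{trap} does so at the optimal rate. By density, every $L^2$ profile can also be approximated on $(-L,L)$, to any fixed accuracy, with $O(L)$ solitons.

The rate depends only on the measure of $\Sigma$. It does not depend on $n$, on the size of the radiation, or on the eigenvalues and spectral singularities of $q$. Examples with $0<|\Sigma|<\infty$ come from inverse scattering with small, smooth, compactly supported reflection coefficients \cite{Lee}. The mass distinguishes the two halves of the continuous spectrum. Radiation at real $\zeta$ costs at most $O(\log L)$ at fixed accuracy, while radiation at imaginary $\zeta$ forces a mass proportional to $L$ once the error is small.

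For a fixed $\varepsilon>0$ we have not determined the exact growth constant of $\mathcal N(\varepsilon,L)$. When $|\Sigma|=\infty$, the theorem shows that it is finite and diverges as $\varepsilon\to0$, but the rate of divergence remains open.

\end{document}
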